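\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cyc}{Cyc}

\title{Trace-sum averages over $U(N)$ via a Gram determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Irfan's asymptotic formula for the unitary matrix
integral $I_k(n;N)$ attached to short-interval sums of the von Mangoldt
convolution $\Lambda^{*k}$. The generating function of these integrals is a
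Gram determinant. One triangular change of basis turns it into a sum of
squares of explicit polynomials, and rounding to the integer lattice then
gives the leading coefficient $\delta_k(c)$, with an error term uniform over
all $c>0$. No characters, Schur functions or lattice-point theorems are
used. A short proof of Irfan's second, signed formula for $\delta_k(c)$ is
also included.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The divisor-sum precedent}
Over $\mathbb F_q[t]$, the variance of an arithmetic function in short
intervals often converges, as $q\to\infty$ and after normalisation, to an
integral over a unitary group. Keating, Rodgers, Roditty-Gershon and Rudnick
\cite{kr3} established this for the divisor function $d_k$. Letting the
degree and the matrix size grow in a fixed ratio $c$, they found a piecewise
polynomial leading coefficient $\gamma_k(c)$, and used it to predict the
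variance over the integers. This paper concerns the corresponding
coefficient for $\Lambda^{*k}$, the arithmetic function whose Dirichlet
series is $(-\zeta'/\zeta)^k$.

\subsection{Almost-primes in short intervals}
The case $k=1$ is the variance of primes, which Goldston and Montgomery
\cite{gm} related to the pair correlation of zeros and which Keating and
Rudnick \cite{kr} evaluated over function fields. For integers $k,N\geq1$
and $n\geq0$, put
\begin{equation}\label{eq:Ik}
 F_{k,n}(U):=\sum_{\substack{j_1+\cdots+j_k=n\\ j_1,\ldots,j_k\geq1}}
 \Tr(U^{j_1})\cdots\Tr(U^{j_k}),
 \qquad
 I_k(n;N):=\int_{U(N)}|F_{k,n}(U)|^2\,dU,
\end{equation}
where $dU$ is Haar measure of total mass one. Kuperberg and Lal\'in
\cite[Theorem~1.3]{kl} showed that sums of $\Lambda^{*k}$ over short
intervals of $q^{h+1}$ monic polynomials of degree $n$ have variance
asymptotic to $q^{h+1}I_k(n;n-h-2)$ as $q\to\infty$.

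\subsection{The leading coefficient of the trace-sum average}
Irfan \cite{irfan} proved that
\begin{equation}\label{eq:limit}
 \delta_k(c):=\lim_{N\to\infty}\frac{I_k(\lfloor cN\rfloor;N)}{N^{2k-1}}
\end{equation}
exists for every $c>0$, with an explicit formula and a rate of convergence.
Baluyot, Conrey, Irfan and Snaith \cite{bcis} obtain a contour integral for
the antiderivative of $\delta_k$, relying on \cite{irfan} for the link with
\eqref{eq:limit}. They also recover $\delta_k$ in the variance over the
integers, assuming the Riemann Hypothesis and a shifted moments conjecture.
Bendel et al.\ \cite{bendel} evaluate individual trace averages by the
Ratios Theorem, in cases that include at most four traces or total degree
below $2N+2$.

The proof of the main theorem of \cite{irfan} has an algebraic and an
analytic half. The first expands $F_{k,n}$ in Schur functions. It computes
the coefficients through the Frobenius, Cauchy, Giambelli and Jacobi--Trudi
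identities, and finds their leading terms by a finite-difference
cancellation. The second proves a weighted lattice-point estimate for
families of polytopes, followed by a Lipschitz estimate for the resulting
volumes.

Our proof needs none of these steps. The algebraic half is replaced by a
change of basis in a Gram determinant, computed by differentiating once in a
parameter (Lemma~\ref{lem:truncation}). The weights come out in a form whose
leading terms can be read off. The analytic half is replaced by a single
comparison of a polynomial with a step function. The only results we quote
are Heine's identity, the Cauchy--Binet formula and the binomial expansion
of the Legendre polynomials.

\section{Main results}\label{sec:main}

Throughout, $|\mathbf x|$ is the sum of the coordinates of a vector
$\mathbf x$, the floor $\lfloor\mathbf x\rfloor$ is taken coordinatewise,
and $t_+=\max(t,0)$. A Dirac factor $\delta(\cdot)$ is integrated out by
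solving for a variable that has coefficient $\pm1$ in its argument.

\subsection{A sum of squares for \texorpdfstring{$\delta_k(c)$}{delta}}
With $P_d$ the Legendre polynomial of degree $d$, set, for $m\geq1$,
\begin{equation}\label{eq:Theta}
 \Theta_m(x,y):=\frac{(x+y)^{m-1}}{m!\,(m-1)!}
 P_{m-1}\Bigl(\frac{x-y}{x+y}\Bigr)
 =\frac1m\sum_{i+j=m-1}\frac{(-1)^j}{i!\,j!}\,
 \frac{x^i}{i!}\,\frac{y^j}{j!}.
\end{equation}
The second form follows from
$P_d(t)=2^{-d}\sum_i\binom di^2(t+1)^i(t-1)^{d-i}$, and it is the only one
we use. For $\mathbf x,\mathbf y\in\mathbb R^r$, let
\begin{equation}\label{eq:Phi}
 \Phi_{k,r}(\mathbf x,\mathbf y):=
 k!\sum_{\substack{m_1+\cdots+m_r=k\\ m_i\geq1}}
 \det_{1\leq i,j\leq r}\bigl[\Theta_{m_i}(x_i,y_j)\bigr].
\end{equation}
This polynomial is homogeneous of degree $k-r$.

\begin{theorem}\label{thm:main}
Fix an integer $k\geq1$. For all integers $N\geq1$ and all real $c>0$,
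\begin{equation}\label{eq:asymptotic}
 I_k(\lfloor cN\rfloor;N)=\delta_k(c)N^{2k-1}+O_k\bigl((1+cN)^{2k-2}\bigr),
\end{equation}
where
\begin{equation}\label{eq:delta}
 \delta_k(c)=\sum_{r=1}^{\lfloor\sqrt k\rfloor}\frac1{(r!)^2}
 \int_{[0,\infty)^r\times[0,1]^r}
 \Phi_{k,r}(\mathbf x,\mathbf y)^2\,
 \delta\bigl(|\mathbf x|+|\mathbf y|-c\bigr)\,d\mathbf x\,d\mathbf y.
\end{equation}
\end{theorem}

For $c$ in a compact set $\mathcal K\subset(0,\infty)$ the error is
$O_{k,\mathcal K}(N^{2k-2})$, which is the statement of
\cite[Theorem~2.1]{irfan}. The complete proof is in
Section~\ref{sec:gram}.

\subsection{A signed sum for \texorpdfstring{$\delta_k(c)$}{delta}}
Given $\mathbf u,\mathbf v\in\mathbb R^k$, attach the number $u_i$ to a
label $i^+$ and the number $-v_i$ to a label $i^-$, for $1\leq i\leq k$.
For a set $B$ of labels, let $d_B$ be the sum of the attached numbers. Let
$\mathfrak J_k$ consist of the pairs $(\pi,\sigma)$ in which $\pi$ is a set
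partition of the $2k$ labels and $\sigma$ is a permutation of its blocks,
and write $\Cyc(\sigma)$ for the set of cycles of $\sigma$. For a cycle
$\mathcal C=(B_1,\ldots,B_\ell)$, put
\begin{equation*}
 D_{\mathcal C,j}:=\sum_{i=1}^jd_{B_i},\qquad
 D_{\mathcal C}:=D_{\mathcal C,\ell},\qquad
 \omega_{\mathcal C}:=\max_{0\leq j<\ell}D_{\mathcal C,j}
 -\min_{0\leq j<\ell}D_{\mathcal C,j}.
\end{equation*}

\begin{theorem}\label{thm:cycle}
For $k\geq1$ and $c>0$, the coefficient in \eqref{eq:asymptotic} also
satisfies
\begin{equation}\label{eq:cycle}
 \delta_k(c)=\sum_{(\pi,\sigma)\in\mathfrak J_k}\sgn(\sigma)
 \int_{\mathbb R_{>0}^{2k}}\delta\bigl(|\mathbf u|-c\bigr)
 \prod_{\mathcal C\in\Cyc(\sigma)}
 \delta(D_{\mathcal C})\,(1-\omega_{\mathcal C})_+
 \,d\mathbf u\,d\mathbf v.
\end{equation}
\end{theorem}

This is \cite[Theorem~2.2]{irfan}. We derive it in
Section~\ref{sec:cycles}, again from Heine's identity; it plays no part in
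the proof of Theorem~\ref{thm:main}. The spline and block Hankel
expressions for $\delta_k$ in \cite[Theorems~2.3 and~2.4]{irfan} are
further evaluations of the same coefficient, and we do not revisit them.

\section{Gram determinant asymptotics for
\texorpdfstring{$I_k(n;N)$}{Ik(n;N)}}\label{sec:gram}

We first recall two classical identities, then prove an exact formula for
$I_k(n;N)$, and finally deduce Theorem~\ref{thm:main}.

\subsection{Two determinant identities}
Let $z_1,\ldots,z_N$ be the eigenvalues of $U$, and let $\varphi$ be a
continuous function on the unit circle $\mathbb T$ with Fourier coefficients
$\hat\varphi(m)$. Heine's identity (see, for example, \cite{bd}) reads
\begin{equation}\label{eq:heine}
 \int_{U(N)}\prod_{j=1}^N\varphi(z_j)\,dU
 =\det_{0\leq x,x'<N}\bigl[\hat\varphi(x-x')\bigr].
\end{equation}
Normalise $L^2(\mathbb T)$ so that the powers of $z$ are orthonormal. When
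$\varphi=|f|^2$, the right-hand side of \eqref{eq:heine} is the Gram
determinant of $z^{-1}f,z^{-2}f,\ldots,z^{-N}f$.

Next, let $M=(M_{ab})$, with $a\geq0$ and $0\leq b<N$, have square-summable
columns. The Cauchy--Binet formula, applied to $M$ with the identity matrix
stacked above it, gives
\begin{equation}\label{eq:cb}
 \det(I+M^*M)=1+\sum_{r\geq1}\frac1{(r!)^2}
 \sum_{\substack{\mathbf a,\mathbf b\in\mathbb Z_{\geq0}^r\\
 b_1,\ldots,b_r<N}}
 \Bigl|\det_{1\leq i,j\leq r}\bigl[M_{a_ib_j}\bigr]\Bigr|^2 .
\end{equation}
Tuples with a repeated entry contribute zero, so $(r!)^{-2}$ exactly
compensates for the orderings. The case of infinitely many rows follows
from the finite case by truncation.

\subsection{A truncated exponential}
Write $w=w(z):=z/(1-z)=z+z^2+\cdots$. Since
$w^i/(1-z)=\sum_a\binom aiz^a$, we have
\begin{equation}\label{eq:laguerre}
 \frac{e^{-tw}}{1-z}=\sum_{a\geq0}L_a(t)z^a,
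 \qquad
 L_a(t):=\sum_{i\geq0}\binom ai\frac{(-t)^i}{i!};
\end{equation}
the $L_a$ are the Laguerre polynomials.

\begin{lemma}\label{lem:truncation}
For an integer $b\geq0$, let $g_b(u,z)$ be the Taylor series of $e^{-uw}$ in
$z$, truncated after the term $z^b$. Then, for $u\in\mathbb C$ and $|z|<1$,
\begin{equation*}
 e^{uw}g_b(u,z)=1+\sum_{a\geq0}K_u(a,b)\,z^{a+b+1},
 \qquad
 K_u(a,b):=\int_0^uL_a(-t)L_b(t)\,dt.
\end{equation*}
\end{lemma}

\begin{proof}
Put $g=g_b(t,z)$. The operator $\partial_t+w$ annihilates $e^{-tw}$, so
$(\partial_t+w)g$ has no terms of degree at most $b$ in $z$. In each higher
degree, $\partial_tg$ contributes nothing, while $wg=(z+z^2+\cdots)g$
contributes the sum of all the coefficients of $g$. That sum is $L_b(t)$ by
\eqref{eq:laguerre}. Hence
\begin{equation*}
 \partial_t\bigl(e^{tw}g\bigr)=e^{tw}(\partial_t+w)g
 =e^{tw}\,\frac{L_b(t)\,z^{b+1}}{1-z}
 =\sum_{a\geq0}L_a(-t)L_b(t)\,z^{a+b+1}.
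\end{equation*}
Integrate from $t=0$, where $e^{tw}g=1$, to $t=u$.
\end{proof}

Multiplying out the two Laguerre polynomials and integrating gives
\begin{equation}\label{eq:Qm}
 K_u(a,b)=\sum_{m\geq1}Q_m(a,b)u^m,
 \qquad
 Q_m(a,b):=\frac1m\sum_{i+j=m-1}\frac{(-1)^j}{i!\,j!}\binom ai\binom bj.
\end{equation}
This is \eqref{eq:Theta} with $\binom ai\binom bj$ in place of
$\frac{x^i}{i!}\frac{y^j}{j!}$, so $Q_m$ equals $\Theta_m$ plus terms of
degree less than $m-1$. Define $\mathcal Q_{k,r}$ by replacing each
$\Theta_m$ in \eqref{eq:Phi} by $Q_m$. Then
\begin{equation}\label{eq:top}
 \mathcal Q_{k,r}=\Phi_{k,r}+(\text{terms of degree less than }k-r),
\end{equation}
and multilinearity in the rows gives
\begin{equation}\label{eq:detK}
 \det_{1\leq i,j\leq r}\bigl[K_u(a_i,b_j)\bigr]
 =\sum_{k\geq1}\mathcal Q_{k,r}(\mathbf a,\mathbf b)\frac{u^k}{k!}.
\end{equation}

\subsection{An exact sum of squares}

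\begin{proposition}\label{prop:exact}
For integers $k,N\geq1$ and $n\geq0$,
\begin{equation}\label{eq:exact}
 I_k(n;N)=\sum_{r=1}^{\lfloor\sqrt k\rfloor}\frac1{(r!)^2}
 \sum_{\substack{\mathbf a,\mathbf b\in\mathbb Z_{\geq0}^r,\
 b_1,\ldots,b_r<N\\ |\mathbf a|+|\mathbf b|=n-r}}
 \mathcal Q_{k,r}(\mathbf a,\mathbf b)^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $u,\xi\in\mathbb C$ with $|\xi|<1$, let $f(z):=e^{uw(\xi z)}$. Then
\begin{equation*}
 \prod_{j=1}^Nf(z_j)=\exp\Bigl(u\sum_{m\geq1}\xi^m\Tr(U^m)\Bigr)
 =1+\sum_{n\geq k\geq1}F_{k,n}(U)\frac{u^k\xi^n}{k!},
\end{equation*}
and the series converges absolutely and uniformly in $U$ because
$|\Tr(U^m)|\leq N$. Thus
\begin{equation*}
 G:=\int_{U(N)}\prod_{j=1}^N|f(z_j)|^2\,dU
\end{equation*}
is a convergent power series in $u,\bar u,\xi,\bar\xi$, in which
$|u|^{2k}|\xi|^{2n}$ has coefficient $I_k(n;N)/(k!)^2$.

By \eqref{eq:heine}, $G$ is the Gram determinant of the functions
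$z^{-b-1}f(z)$, $0\leq b<N$. Multiply the function indexed by $b$ by
$g_b(u,\xi z)$. This polynomial has constant term $1$ and degree at most
$b$, so the effect is to add a linear combination of the earlier functions,
and the Gram determinant is unchanged. By Lemma~\ref{lem:truncation}, the
new functions are
\begin{equation*}
 z^{-b-1}+\sum_{a\geq0}M_{ab}z^a,
 \qquad M_{ab}:=K_u(a,b)\,\xi^{a+b+1}.
\end{equation*}
Their Gram matrix is $I+M^*M$, so \eqref{eq:cb} yields
\begin{equation}\label{eq:G}
 G=1+\sum_{r\geq1}\frac1{(r!)^2}
 \sum_{\substack{\mathbf a,\mathbf b\in\mathbb Z_{\geq0}^r\\
 b_1,\ldots,b_r<N}}
 |\xi|^{2(|\mathbf a|+|\mathbf b|+r)}
 \Bigl|\det_{1\leq i,j\leq r}\bigl[K_u(a_i,b_j)\bigr]\Bigr|^2 .
\end{equation}
The coefficient of $|\xi|^{2n}$ is a finite sum of polynomials in
$u,\bar u$. Taking the coefficient of $|u|^{2k}$ in it by means of
\eqref{eq:detK}, we obtain \eqref{eq:exact} with $r$ unrestricted.

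Finally, \eqref{eq:detK} shows that the polynomial $\mathcal Q_{k,r}$ is
alternating in $\mathbf a$ and in $\mathbf b$. In each of its monomials the
exponents of $a_1,\ldots,a_r$ are therefore distinct, as are those of
$b_1,\ldots,b_r$, so the monomial has degree at least $r(r-1)$. By
\eqref{eq:top} its degree is at most $k-r$. Hence $\mathcal Q_{k,r}=0$
unless $r^2\leq k$.
\end{proof}

\subsection{Rounding to the lattice}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=\lfloor cN\rfloor$ and $R=1+cN$, and fix $1\leq r\leq\sqrt k$.
Implied constants depend only on $k$. Let $S$ be the inner sum in
\eqref{eq:exact} and $J$ the integral in \eqref{eq:delta}. It suffices to
show that $S-N^{2k-1}J=O(R^{2k-2})$.

In both $S$ and $J$ we use the linear constraint to eliminate the first
variable. For $\mathbf s\in\mathcal B:=[0,\infty)^{r-1}\times[0,N)^r$,
define two points of $\mathbb R^{2r}$ by
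\begin{equation*}
 \mathbf p:=\bigl(cN-|\mathbf s|,\ \mathbf s\bigr),
 \qquad
 \mathbf p':=\bigl(n-r-|\lfloor\mathbf s\rfloor|,\
 \lfloor\mathbf s\rfloor\bigr).
\end{equation*}
Let $E$ and $E'$ be the subsets of $\mathcal B$ on which $p_1\geq0$ and
$p_1'\geq0$, respectively. Since $\Phi_{k,r}^2$ is homogeneous of degree
$2k-2r$, and $\mathcal B$ is a disjoint union of unit lattice cubes of
dimension $2r-1$, we have the exact identities
\begin{equation}\label{eq:two-integrals}
 N^{2k-1}J=\int_E\Phi_{k,r}(\mathbf p)^2\,d\mathbf s,
 \qquad
 S=\int_{E'}\mathcal Q_{k,r}(\mathbf p')^2\,d\mathbf s.
\end{equation}

The points $\mathbf p$ and $\mathbf p'$ differ by at most $2r$ in each
coordinate. So $E\cup E'$ lies in the part of $\mathcal B$ where
$|\mathbf s|\leq cN+2r$, which has volume $O(R^{2r-1})$. Likewise, the
symmetric difference $E\mathbin{\triangle}E'$ lies in the part where
$cN-2r\leq|\mathbf s|\leq cN+2r$, which has volume $O(R^{2r-2})$.

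On $E\cup E'$ all coordinates of $\mathbf p$ and $\mathbf p'$ are $O(R)$.
Both integrands in \eqref{eq:two-integrals} are therefore $O(R^{2k-2r})$,
and they differ by $O(R^{2k-2r-1})$, by \eqref{eq:top} and the mean value
theorem. Treating $E\cap E'$ and $E\mathbin{\triangle}E'$ separately, we
conclude that
\begin{equation*}
 |S-N^{2k-1}J|\ll R^{2r-1}R^{2k-2r-1}+R^{2r-2}R^{2k-2r}\ll R^{2k-2}.
 \qedhere
\end{equation*}
\end{proof}

\begin{remark}
We have $\mathcal Q_{1,1}=1$ and $\mathcal Q_{2,1}=a-b$. Thus
\eqref{eq:exact} gives the familiar value $I_1(n;N)=\min(n,N)$, together
with $I_2(n;N)=\sum_{0\leq b<\min(n,N)}(n-1-2b)^2$. Accordingly,
$\delta_2(c)$ equals $c^3/3$ for $c\leq1$ and $c^2-2c+\tfrac43$ for
$c\geq1$.
\end{remark}

\subsubsection*{Related literature}
Up to the ordering of the variables, \eqref{eq:exact} is the weighted
lattice count that Irfan reaches through characters in
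\cite[Section~3.5]{irfan}, where $(\mathbf a\mid\mathbf b)$ are the
Frobenius coordinates of a partition and $(-1)^bK_u(a,b)$ is a specialised
hook Schur function. The generating parameter $u$ and the degree count
giving $r^2\leq k$ are taken from that paper. There, $Q_m$ appears as an
alternating sum of polynomials of degree $2m-2$, whose terms of degree above
$m-1$ must be shown to cancel; the Laguerre form \eqref{eq:Qm} has no such
terms. Comparison with unit cubes is classical and also underlies
\cite[Lemma~3.2]{irfan}. Leaving the variables unordered makes every face of
the region but one align with the lattice, which is why one slab suffices
here.

The linear algebra has standard antecedents. That Pl\"ucker coordinates are
minors of a reduced basis is the usual geometric explanation of Giambelli's
formula; see Enolski and Harnad \cite[Proposition~2.1]{eh}. From this point
of view \eqref{eq:G} is a form of Gessel's expansion of a Toeplitz
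determinant \cite{gessel}. Removing triangular factors from a Toeplitz
matrix is also the idea behind the proof by Basor and Widom \cite{bw} of the
Borodin--Okounkov formula.

\section{Cycle asymptotics for
\texorpdfstring{$I_k(n;N)$}{Ik(n;N)}}\label{sec:cycles}

We now apply \eqref{eq:heine} to one product of traces at a time.

\begin{lemma}\label{lem:moments}
For $\mathbf u,\mathbf v\in\mathbb Z^k$,
\begin{equation*}
 \int_{U(N)}\prod_{i=1}^k\Tr(U^{u_i})\,\overline{\Tr(U^{v_i})}\,dU
 =\sum_{(\pi,\sigma)\in\mathfrak J_k}\sgn(\sigma)
 \prod_{\mathcal C\in\Cyc(\sigma)}
 \mathds 1_{\{D_{\mathcal C}=0\}}\,(N-\omega_{\mathcal C})_+ .
\end{equation*}
\end{lemma}

\begin{proof}
Expand each trace as a sum over eigenvalues, and let $\pi$ record which
labels select the same index. The terms belonging to $\pi$ add up to the
coefficient of $\prod_{B\in\pi}\varepsilon_B$ in $\prod_j\varphi(z_j)$,
where $\varphi(z)=1+\sum_{B\in\pi}\varepsilon_Bz^{d_B}$. To find this
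coefficient on the right of \eqref{eq:heine}, choose for each $B$ the row
$x_B$ that supplies $\varepsilon_B$. The other rows come from the identity
matrix, and we obtain
\begin{equation*}
 \sum_{(x_B)\in\{0,\ldots,N-1\}^\pi}\
 \det_{B,B'\in\pi}\bigl[\mathds 1_{\{x_B-x_{B'}=d_B\}}\bigr].
\end{equation*}
We have dropped the condition that the $x_B$ be distinct, since a
coincidence makes two columns equal. A permutation $\sigma$ in the expansion
of the determinant now contributes $\sgn(\sigma)$ times the number of
solutions of the system $x_{\sigma(B)}=x_B-d_B$, and this number factors
over the cycles. On $\mathcal C=(B_1,\ldots,B_\ell)$ the system says that
$D_{\mathcal C}=0$ and $x_{B_{j+1}}=x_{B_1}-D_{\mathcal C,j}$ for
$0\leq j<\ell$. Exactly $(N-\omega_{\mathcal C})_+$ values of $x_{B_1}$ keep
all these numbers in $\{0,\ldots,N-1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
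Theorem~\ref{thm:main} already supplies the error term, so we need only
compute the limit \eqref{eq:limit} for fixed $c$. Let $n=\lfloor cN\rfloor$,
and sum Lemma~\ref{lem:moments} over positive integer vectors with
$|\mathbf u|=|\mathbf v|=n$. The equations $D_{\mathcal C}=0$ add up to
$|\mathbf u|=|\mathbf v|$, so only $|\mathbf u|=n$ has to be imposed.

Fix a pair $(\pi,\sigma)$, with $s$ cycles. If the labels in some cycle all
have the same sign, then $D_{\mathcal C}=0$ has no positive solution, and
the pair contributes neither to $I_k(n;N)$ nor to \eqref{eq:cycle}.
Otherwise, solve $|\mathbf u|=t$ for $u_1$, and then solve each equation
$D_{\mathcal C}=0$ for one of the $v_j$ occurring in it. This gives
$(\mathbf u,\mathbf v)=A(t,\mathbf y)$, where $\mathbf y$ lists the
$d=2k-1-s$ remaining variables and $A$ is linear with integer coefficients.
Let $W$ equal $\prod_{\mathcal C}(1-\omega_{\mathcal C})_+$ on
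$\mathbb R_{>0}^{2k}$ and zero elsewhere. The integral in \eqref{eq:cycle}
is then $\int_{\mathbb R^d}W(A(c,\mathbf y))\,d\mathbf y$, read as a single
value when $d=0$. Apart from its sign, the contribution of the pair to
$I_k(n;N)/N^{2k-1}$ is
\begin{equation*}
 N^{-d}\sum_{\mathbf m\in\mathbb Z^d}W\bigl(A(n,\mathbf m)/N\bigr)
 =\int_{\mathbb R^d}
 W\Bigl(A\Bigl(\frac nN,\frac{\lfloor N\mathbf y\rfloor}N\Bigr)\Bigr)
 \,d\mathbf y .
\end{equation*}
The integrand lies in $[0,1]$ and vanishes outside $[0,c+1]^d$. It tends to
$W(A(c,\mathbf y))$ whenever no coordinate of $A(c,\mathbf y)$ is zero.
These coordinates are affine in $\mathbf y$, and none vanishes identically:
a positive solution is obtained by sharing $c/s$ equally among the $u_i$ of
each cycle, and likewise among its $v_j$. The convergence therefore holds
almost everywhere, and dominated convergence proves \eqref{eq:cycle}.
\end{proof}

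\subsubsection*{Related literature}
Lemma~\ref{lem:moments} is not new: it is the moment form of Soshnikov's
formula for the cumulants of unitary linear statistics \cite{soshnikov}, and
we have proved it for completeness. The argument in
\cite[Section~3.6]{irfan} starts instead from the determinantal trace
formula of \cite{irfan-traces}. It keeps the positions $x_B$ distinct and
shows that coincidences are of lower order. Above, the coincidences cancel
exactly and need no estimate.

\begin{thebibliography}{99}

\bibitem{bcis}
S.~Baluyot, J.~B. Conrey, A.~Irfan and N.~C. Snaith,
\emph{Almost primes in short intervals and averages of long Dirichlet
polynomial approximations to $(\zeta'/\zeta)^k$}, arXiv:2611.05000 (2026).

\bibitem{bw}
E.~L. Basor and H.~Widom,
\emph{On a Toeplitz determinant identity of Borodin and Okounkov},
Integral Equations Operator Theory \textbf{37} (2000), 397--401.

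\bibitem{bendel}
A.~Bendel, R.~Cahill, J.~B. Conrey, G.~Harrison Barraclough, A.~Irfan,
N.~C. Snaith and L.~Tyulenev,
\emph{Averages of traces and ratios of characteristic polynomials of random
unitary matrices}, arXiv:2610.32236 (2026).

\bibitem{bd}
D.~Bump and P.~Diaconis, \emph{Toeplitz minors},
J. Combin. Theory Ser. A \textbf{97} (2002), 252--271.

\bibitem{eh}
V.~Enolski and J.~Harnad,
\emph{Schur function expansions of KP tau functions associated to algebraic
curves}, arXiv:1012.3152 (2010).

\bibitem{gessel}
I.~M. Gessel, \emph{Symmetric functions and P-recursiveness},
J. Combin. Theory Ser. A \textbf{53} (1990), 257--285.

\bibitem{gm}
D.~A. Goldston and H.~L. Montgomery,
\emph{Pair correlation of zeros and primes in short intervals}, in Analytic
Number Theory and Diophantine Problems, Progr. Math. \textbf{70},
Birkh\"auser, 1987, 183--203.

\bibitem{irfan}
A.~Irfan,
\emph{Sums of von Mangoldt convolutions via trace-sum averages over $U(N)$},
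arXiv:2609.33953 (2026).

\bibitem{irfan-traces}
A.~Irfan,
\emph{On trace averages and sharp asymptotics for powers of Haar-unitary
matrices}, arXiv:2610.32570 (2026).

\bibitem{kr3}
J.~P. Keating, B.~Rodgers, E.~Roditty-Gershon and Z.~Rudnick,
\emph{Sums of divisor functions in $\mathbb F_q[t]$ and matrix integrals},
Math. Z. \textbf{288} (2018), 167--198.

\bibitem{kr}
J.~P. Keating and Z.~Rudnick,
\emph{The variance of the number of prime polynomials in short intervals and
in residue classes}, Int. Math. Res. Not. IMRN (2014), 259--288.

\bibitem{kl}
V.~Kuperberg and M.~Lal\'in,
\emph{Sums of divisor functions and von Mangoldt convolutions in
$\mathbb F_q[T]$ leading to symplectic distributions},
Forum Math. \textbf{34} (2022); arXiv:2107.01437.

\bibitem{soshnikov}
A.~Soshnikov,
\emph{The central limit theorem for local linear statistics in classical
compact groups and related combinatorial identities},
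Ann. Probab. \textbf{28} (2000), 1353--1370.

\end{thebibliography}
\end{document}
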